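\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\cid}{\stackrel{d}{\longrightarrow}}
\newcommand{\toi}{\to\infty}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\bn}{\bar\nu}
\newcommand{\wM}{\widetilde M}
\newcommand{\wX}{\widetilde X}
\newcommand{\eps}{\varepsilon}

\title{On converse limit theorems for randomly spaced observations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the upper order statistics of iid observations collected until time $t$ along a renewal process whose steps may depend on the observations. The known limit theorems assume that observations and steps lie jointly in a domain of attraction. With no a priori assumption on their law, we show that this hypothesis, extended to all indices $\alpha\in[0,1]$, is necessary and sufficient. It already follows from the convergence in distribution of the maximum and one further order statistic. If the observation straddling $t$ is discarded, any two order statistics suffice, apart from one exceptional case which we describe. The maximum alone does not suffice. As an application, we characterize the continuous time random walks whose longest sojourn time has a limit law.
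\end{abstract}

\section{Introduction}

Let $(X_n,Y_n)$, $n\ge1$, be iid pairs, where $X_n$ is an observation and $Y_n\ge0$ is the time needed to collect it. Put $T_n=Y_1+\dots+Y_n$ and
\[
\tau(t)=\inf\{n:T_n>t\},\qquad t\ge0 .
\]
The largest values in the \emph{full sample} $X_1,\dots,X_{\tau(t)}$, or in the \emph{completed sample} $X_1,\dots,X_{\tau(t)-1}$, appear in shock models and in the study of regenerative processes. If $EY_1<\infty$, they behave as in a sample of deterministic size, see \cite{BS15}. If the mean is infinite, the sample size can remain random in the limit and can be strongly tied to the largest observations.

Limit theorems for such maxima go back to Lamperti \cite{Lam}, Berman \cite{Ber}, Shanthikumar and Sumita \cite{SS} and Anderson \cite{And}; see also \cite{MS,PMM}, and Silvestrov and Teugels \cite{ST} for triangular arrays. Basrak and \v Spoljari\'c \cite{BS} found the limit of the whole point process of extremes, for both samples. They assume that $X_1$ lies in a maximum domain of attraction (MDA), that the tail of $Y_1$ is regularly varying with index $-\alpha\in(-1,0)$, and that the normalized law of the pair converges vaguely. Hees and Scheffler \cite{HS1,HS2} described this joint domain of attraction, proved functional limit theorems for the two maxima and computed the limit laws.

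Our aim is the converse. For a deterministic sample size it is Gnedenko's theorem, and for the renewal process alone it is part of the Darling--Kac and Dynkin--Lamperti theorems, see \cite[Chapter 8]{BGT}. Here the dependence within a pair is arbitrary, the norming functions are unspecified, and only the observations are seen, at a single time.

We first extend the theorem of \cite{BS} to $\alpha=0$ and $\alpha=1$, which takes only standard arguments. Our main result, Theorem~\ref{T:full}, shows that nothing else can occur. If the maximum of the full sample and one other order statistic have nondegenerate limit laws under a common normalization, then all the hypotheses hold, with some $\alpha\in[0,1]$. Thus two one-dimensional limits force the convergence of the entire point process. For the completed sample, Theorem~\ref{T:comp} gives the same conclusion from any two order statistics, except that an additional freedom appears when $\alpha=0$ and $X_1$ is in the Weibull domain. The number two cannot be lowered: in either sample, the maximum can converge although the renewal function is not regularly varying (Theorem~\ref{T:ex}).

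The proofs extract equations for subsequential limits from the lower tails of the limit laws. For the full sample we are led to the Dynkin--Lamperti problem, recently solved by Kevei \cite{Kev}: if the product of the renewal function and the tail of $Y_1$ has a positive limit, then this tail is regularly varying. Lemma~\ref{L:slide} is an abstract form of his argument, and the comparison in Lemma~\ref{L:first} is also his. For the completed sample we meet a different equation, which governs the second order tail of a convolution square (for direct results on such tails see Geluk \cite{Gel}). It needs a comparison principle of its own.

Section~\ref{S:pre} sets up the subsequential limits and proves two criteria for regular variation. Section~\ref{S:ext} contains the main results, and Section~\ref{S:ctrw} applies them to sojourn times of continuous time random walks.

\section{Preliminaries}\label{S:pre}

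Let $(X,Y)$ be a generic pair. We assume only that $X$ and $Y$ are finite, $Y\ge0$ and $P(Y>0)>0$. Write $\bar F(t)=P(Y>t)$ and
\[
U(t)=E\tau(t)=\sum_{n\ge0}P(T_n\le t).
\]
The renewal function $U$ is finite, unbounded and subadditive. Hence $U(ct)\le\lceil c\rceil U(t)$ and $U(t+1)\sim U(t)$. In particular, every sequence tending to infinity is equivalent to $U(t_n)$ for suitable $t_n$.

After enlarging the probability space, we may write $X_i=F_X^{\leftarrow}(1-V_i)$, where the pairs $(V_i,Y_i)$ are iid and $V_i$ is uniform on $(0,1)$. Then $X_i>x$ if and only if $V_i<P(X>x)$. Let
\[
K(p,t)=\#\{i\le\tau(t):V_i<p\},\qquad K^\circ(p,t)=\#\{i<\tau(t):V_i<p\}.
\]
We use the transform $\cT[h](s)=s\int_0^\infty e^{-st}h(t)\,dt$, $s>0$, and put
\[
\phi(p,s)=p+E[1-e^{-sY};V\ge p],\qquad \phi(s)=\phi(0,s).
\]
Note that $\cT[U]=1/\phi$. For $k=1$, part (iii) below is in \cite{HS2}.

\begin{lemma}\label{L:basic}
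\begin{enumerate}
\item[(i)] With $u=pU(t)$, we have $u/(1+u)\le P(K(p,t)\ge1)\le u$ and $P(K^\circ(p,t)<k)\le k/u$.
\item[(ii)] If $t_n,t_n'\toi$, $U(t_n')\sim U(t_n)$ and $p_nU(t_n)$ is bounded, then $P(K(p_n,t_n)\ne K(p_n,t_n'))\to0$. The same holds for $K^\circ$.
\item[(iii)] With $r=1-\phi(s)/\phi(p,s)$,
\[
\cT[P(K(p,\cdot)\ge k)](s)=\frac{p\,r^{k-1}}{\phi(p,s)},\qquad \cT[P(K^\circ(p,\cdot)\ge k)](s)=r^k .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n_k$ be the $k$-th index with $V_i<p$.

(i) By Wald's identity $EK=u$, so $1+EK^\circ\ge u$. Restarting the sequence after $n_1$ gives $EK\le P(K\ge1)(1+EK)$. Restarting after $n_k$ gives $EK^\circ\le k-1+P(K^\circ\ge k)(1+EK^\circ)$. The bounds follow.

(ii) Let $t\le t'$ and $\Delta=U(t')-U(t)$. By Wald's identity, $K$ changes between $t$ and $t'$ with probability at most $p\Delta$. If $K^\circ$ changes and $K$ does not, then $T_{\tau(t)}\le t'$ and $V_{\tau(t)}<p$. For $h>0$, counting renewals in $(t,t']$ gives $P(T_{\tau(t)}\le t'-h)\,U(h)\le\Delta$. The expected number of $i$ with $V_i<p$ and $T_i\in(t'-h,t']$ is at most $pU(h)$. So $K^\circ$ changes with probability at most $p\Delta+\Delta/U(h)+pU(h)$. Choose $h$ with $U(h)\sim\sqrt{(1+\Delta)U(t)}$.

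(iii) We have $\{K\ge k\}=\{T_{n_k-1}\le t\}$ and $\{K^\circ\ge k\}=\{T_{n_k}\le t\}$. Summing geometric series gives $Ee^{-sT_{n_1-1}}=p/\phi(p,s)$ and $Ee^{-sT_{n_1}}=r$. The blocks between successive $n_k$ are iid.
\end{proof}

We now introduce subsequential limits. Every sequence $t_n\toi$ has a subsequence along which, with $U_n=U(t_n)$,
\[
U(ct_n)/U_n\to A(c),\qquad U_nP\big((U_nV,Y/t_n)\in\cdot\,\big)\to\rho .
\]
The first limit holds at the continuity points of a right-continuous function $A$, positive on $(0,\infty)$, with $A(1-)\le1\le A(1)$. The second is vague convergence on $[0,\infty)\times[0,\infty]$. We call $(A,\rho)$ a \emph{model}. By dominated convergence $U_n\phi(s/t_n)\to\Phi(s):=1/\cT[A](s)$. The continuity theorem for Laplace transforms shows that
\[
\Phi(s)=ds+\int_{(0,\infty]}(1-e^{-sy})\,\nu(dy),\qquad U_n\bar F(ct_n)\to\bn(c):=\nu(c,\infty],
\]
for some $d\ge0$ and some measure $\nu$, at the continuity points of $\bn$. Thus $A$ is the potential function of a possibly killed subordinator with exponent $\Phi$. The first marginal of $\rho$ is Lebesgue measure, and the second is at most $\nu$ on $(0,\infty]$. Moreover,
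\begin{equation}\label{e:L}
U_n\phi(u/U_n,s/t_n)\to L(u,s):=\Phi(s)+\int_{[0,u]\times[0,\infty]}e^{-sy}\rho(dv,dy),\qquad u\le L\le u+\Phi .
\end{equation}

Call $c>0$ \emph{regular} if $A$ and $\bn$ are continuous at $c$. By Lemma~\ref{L:basic}(iii) and the continuity theorem,
\begin{equation}\label{e:Q}
P\big(K(u/U_n,ct_n)<k\big)\to Q_k(u,c),\qquad P\big(K^\circ(u/U_n,ct_n)<k\big)\to Q_k^\circ(u,c)
\end{equation}
at the continuity points of right-continuous nonincreasing functions of $c$, which are determined by
\begin{equation}\label{e:TQ}
\cT[Q_k(u,\cdot)]=1-\frac uL\Big(1-\frac\Phi L\Big)^{k-1},\qquad \cT[Q_k^\circ(u,\cdot)]=1-\Big(1-\frac\Phi L\Big)^{k}.
\end{equation}
By Lemma~\ref{L:basic}(ii) and a diagonal argument, every regular $c$ is a continuity point. The probabilities in \eqref{e:Q} are Lipschitz in $u$ with constant $\lceil c\rceil$, and Lemma~\ref{L:basic}(i) bounds them for large $u$. So for regular $c$ the limits are continuous in $u\in[0,\infty]$, equal to $1$ at $u=0$ and to $0$ at $u=\infty$, and the convergence is uniform in $u$.

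\begin{lemma}\label{L:tail}
For regular $c$, as $u\toi$,
\[
uQ_k^\circ(u,c)\to k\bn(c),\qquad u\big(Q_k(u,c)-Q_1(u,c)\big)\to(k-1)\bn(c).
\]
The first limit is uniform over all models with a given $\Phi$.
\end{lemma}

\begin{proof}
By \eqref{e:L} and \eqref{e:TQ}, $\cT[uQ_k^\circ(u,\cdot)]\to k\Phi$, even if the model varies with $u$ while $\Phi$ stays fixed. Similarly $\cT[uQ_k(u,\cdot)]\to\Psi+(k-1)\Phi$, where $\Psi(s)=\Phi(s)-\int(1-e^{-sy})\,d\rho$. The L\'evy measure of $\Psi$ is at most $\nu$, so it has no atom at $c$. Since the functions are monotone in $c$, the continuity theorem gives the claim.
\end{proof}

If $U$ is regularly varying with index $\alpha$, then $\alpha\in[0,1]$ and every model has
\[
A(c)=c^\alpha,\qquad \Phi(s)=\frac{s^\alpha}{\Gamma(1+\alpha)},\qquad \bn(c)=\kappa_\alpha c^{-\alpha},\qquad \kappa_\alpha=\frac{\sin\pi\alpha}{\pi\alpha},
\]
with $\kappa_0=1$. In particular $U(t)\bar F(t)\to\kappa_\alpha$. By Karamata's theorems \cite{BGT}, $U$ is regularly varying with index $\alpha<1$ exactly when $\bar F$ is regularly varying with index $-\alpha$. The index is $1$ exactly when $E(Y\wedge t)$ is slowly varying.

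A model with $\nu=0$ is called a \emph{drift model}. In it $A(c)=c$ and $L=u+s$, so $Q_k(u,c)=Q_k^\circ(u,c)$ is the probability that a Poisson variable with mean $uc$ is less than $k$. If $U(t)\bar F(t)\to0$, all models are drift models, and $U$ is regularly varying with index $1$.

We shall use that a driftless subordinator with infinite L\'evy measure has, at each positive time, an atomless law with support $[0,\infty)$, see \cite[Theorems 24.10 and 27.4]{Sato}. The next lemma isolates the scaling argument of Kevei \cite{Kev}.

\begin{lemma}\label{L:slide}
Let $h$ be positive and monotone. Suppose that every sequence $t_n\toi$ has a subsequence along which $h(ct_n)/h(t_n)$ converges, for all $c>0$, to a positive continuous function. Suppose also that any two such limits with $B_1\le B_2$ on $(0,1]$ coincide on $(0,1]$. Then $h$ is regularly varying.
\end{lemma}

\begin{proof}
If $B$ is a limit, so is $B(\lambda\,\cdot)/B(\lambda)$. Compare the limits $B(\lambda c_0\,\cdot)/B(\lambda c_0)$ and $B(c_0\,\cdot)/B(c_0)$. We find that if $B(\lambda c)/B(c)$ attains its maximum or minimum over $(0,c_0]$ at $c_0$, then it is constant on $(0,c_0]$.

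Fix $\lambda\in(0,1)$, let $C$ be the upper or the lower limit of $h(\lambda t)/h(t)$, and take a limit $B$ with $B(\lambda)=C$. The ratio $B(\lambda c)/B(c)$ has a global extremum at $c=1$, so $B(\lambda c)=CB(c)$ for $c\le1$. For any $\lambda'\in(0,1)$, the continuous function $B(\lambda'c)/B(c)$ on $(0,1]$ is therefore invariant under $c\mapsto\lambda c$. It attains its maximum, so it is constant near zero, and hence on $(0,1]$. Thus $B(c)=c^\beta$ on $(0,1]$ and $C=\lambda^\beta$. Different powers are ordered on $(0,1]$, so only one $\beta$ can occur.
\end{proof}

\begin{lemma}\label{L:first}
Suppose there is $\kappa>0$ such that $A(c)\bn(c)\in\{0,\kappa\}$ for all models and all regular $c$. Then $U$ is regularly varying.
\end{lemma}

\begin{proof}
Put $\theta=U\bar F$. We may assume that $\theta(t)\not\to0$. Note that $\theta(t')\le2\theta(t)$ for $t\le t'\le2t$. If $\liminf\theta=0$, then for small $\delta<\kappa/2$ there are infinitely many $n$ with $\theta(2^n)<\delta\le\theta(2^{n+1})$. For these, $\delta/2\le\theta\le2\delta$ on $[2^n,2^{n+1}]$, and a model along them violates the assumption. Hence $\liminf\theta>0$, and $\bn=\kappa/A$ in every model. If $d>0$, then $A(c)\le c/d$ and $\bn$ is not integrable at zero. So $d=0$, that is, $\cT[\bn]=\Phi$.

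Let $\kappa=1$. Transforms show that $\int_{[0,c]}\bn(c-y)A(dy)=1=\bn(c)A(c)$ for a.e.\ $c$. If $y_0\in(0,\infty)$ were in the support of $\nu$, it would be a point of increase of $A$, and the integral would exceed $\bn(c)A(c)$ for $c\in(y_0,2y_0)$. So $A\equiv1$, and $U$ is slowly varying.

Let $\kappa\ne1$. Then $\nu$ is infinite, since otherwise $A(0)\bn(0)=1$. So $A$ is continuous and strictly increasing. Take two models with $A_1\le A_2$ on $(0,1]$. Then $w=\bn_1-\bn_2$ is continuous and nonnegative there. Comparing transforms gives
\[
A_2(c)-A_1(c)=\int_{[0,c)}w(c-y)\,(dA_1*dA_2)(dy)\quad\text{for a.e. }c .
\]
Let $c\uparrow1$. The left side tends to zero and $dA_1*dA_2$ has full support, so Fatou's lemma gives $w=0$ on $(0,1]$. Lemma~\ref{L:slide} applies.
\end{proof}

For the second criterion, define
\[
J(c)=(\nu\otimes\nu)\{(y,y'):y\vee y'<c<y+y'\},\qquad c>0 .
\]

\begin{lemma}\label{L:second}
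Suppose there is $\iota\in[0,\infty)$ such that every model satisfies $\bn>0$ on $(0,\infty)$ and $J=\iota\bn^2$ a.e. Then $\bar F$ is regularly varying with index $-\alpha$ for some $\alpha\in[0,1)$.
\end{lemma}

\begin{proof}
If $y_0\in(0,\infty)$ is in the support of $\nu$, then $J>0$ on $(y_0,2y_0)$. So for $\iota=0$ every $\bn$ is constant, and $\bar F$ is slowly varying.

Let $\iota>0$. Since $J(c)\le\nu(0,c)^2$, the measure $\nu$ is infinite. An atom at $y_0<\infty$ would give $J(c)\ge\nu\{y_0\}\,\nu(c-y_0,c)\toi$ as $c\downarrow y_0$. So $\bn$ is continuous, and $\bar F(ct_n)/\bar F(t_n)\to\bn(c)/\bn(1)$. The equation is homogeneous in $\nu$, so we may normalize $\bn(1)=1$.

Take two normalized tails with $w=\bn_2-\bn_1\ge0$ on $(0,1]$, and put $\pi=\nu_1+\nu_2$. The set in the definition of $J$ is symmetric. Subtracting the two equations therefore gives
\[
\int_{(0,c)}\big(w(c-y)-w(c)\big)\pi(dy)=\iota\,\pi(c,\infty]\,w(c)\quad\text{for a.e. }c .
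\]
Fix $\delta\in(0,1/3)$ and let $C=(1+\iota)\pi(\delta,\infty]$. As $w\ge0$, for a.e.\ $c\in[2\delta,1]$ we get
\begin{equation}\label{e:super}
\int_{(0,\delta)}\big(w(c-y)-w(c)\big)\pi(dy)\le Cw(c).
\end{equation}
For $\eps<\delta$ put $w_\eps(c)=\eps^{-1}\int_{c-\eps}^cw$. This function is $C^1$ and satisfies \eqref{e:super} everywhere on $[3\delta,1]$. Here Fubini's theorem applies because $w$ has locally bounded variation and $\int_0^\delta y\,\pi(dy)<\infty$.

Let $S$ be the driftless subordinator with L\'evy measure $\pi|_{(0,\delta)}$. By Dynkin's formula, $e^{-Cr}w_\eps(1-S_r)$, stopped when $1-S$ leaves $[3\delta,1]$, is a nonnegative supermartingale. Letting $\eps\to0$, we obtain
\[
e^{-C}E[w(1-S_1);S_1\le1-3\delta]\le w(1)=0 .
\]
Since $S_1$ has support $[0,\infty)$ and $\delta$ is arbitrary, $w=0$ on $(0,1]$. By Lemma~\ref{L:slide}, $\bar F$ is regularly varying. Its index exceeds $-1$ because $\bn$ is integrable at zero.
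\end{proof}

\section{Extremes of randomly spaced observations}\label{S:ext}

Let $M_k(t)$ and $M_k^\circ(t)$ be the $k$-th largest values in the full and in the completed sample, with the value $-\infty$ if the sample is too small. Fix arbitrary norming functions $a(t)>0$ and $b(t)$, and set
\[
\gamma_t(x)=a(t)x+b(t),\qquad \wX_{t,i}=\gamma_t^{-1}(X_i),\qquad \wM_k=\gamma_t^{-1}(M_k(t)),\qquad \wM_k^\circ=\gamma_t^{-1}(M_k^\circ(t)).
\]
We say that such a statistic \emph{converges} if, as $t\toi$, it converges in distribution to a nondegenerate law on $\mathbb R$. The distribution functions of the limits are denoted by $H_k$ and $H_k^\circ$. By condition (C) we mean the following three statements together.
\begin{enumerate}
\item[(C1)] $U$ is regularly varying with some index $\alpha\in[0,1]$.
\item[(C2)] $U(t)P(\wX_{t,1}>x)\to-\log G(x)$ for all $x$, where $G$ is an extreme value distribution function, with any location and scale.
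\item[(C3)] $U(t)P(\wX_{t,1}>x,\,Y_1>t)$ has a limit whenever $G(x)>0$.
\end{enumerate}
For $\alpha=1$, (C3) is automatic, with limit zero.

Assume (C). Then $R(u)=\lim U(t)P(V<u/U(t),Y>t)$ exists for all $u>0$. Replacing $t$ by $yt$ gives
\[
U(t)P(\wX_{t,1}>x,\,Y_1>yt)\to y^{-\alpha}R\big(-y^\alpha\log G(x)\big),\qquad U(t)\bar F(yt)\to\kappa_\alpha y^{-\alpha}.
\]
Let $x_G=\inf\{x:G(x)>0\}$ and $\mathbb E=[x_G,\infty]\times[0,\infty]\setminus\{(x_G,0)\}$. These limits and (C2) show that, for some measure $\mu$,
\begin{equation}\label{e:mu}
U(t)P\big((\wX_{t,1}\vee x_G,\,Y_1/t)\in\cdot\,\big)\to\mu\quad\text{vaguely on }\mathbb E .
\end{equation}
Consequently (see \cite[Proposition 3.21]{Res}), on $[0,\infty)\times\mathbb E$,
\[
N_t=\sum_{i\ge1}\delta_{(i/U(t),\,\wX_{t,i}\vee x_G,\,Y_i/t)}\cid N=\sum_i\delta_{(r_i,x_i,y_i)},
\]
where $N$ is a Poisson process with mean measure $dr\times\mu$. Put $W_\alpha=\inf\{r:\sum_{r_i\le r}y_i>1\}$ for $\alpha<1$, and $W_1=1$. Then $W_\alpha$ has the Mittag-Leffler law with mean one, and $W_0$ is exponential. Restrictions of point processes refer to the first coordinate.

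\begin{thm}\label{T:direct}
Under {\rm(C)}, as $t\toi$,
\begin{equation}\label{e:direct}
N_t\big|_{[0,\tau(t)/U(t)]}\cid N\big|_{[0,W_\alpha]},\qquad N_t\big|_{[0,\tau(t)/U(t))}\cid N\big|_{[0,W_\alpha)} .
\end{equation}
\end{thm}

\begin{proof}
For $0<\alpha<1$, the implication from \eqref{e:mu} to \eqref{e:direct} is the main theorem of \cite[Section 3]{BS}, whose scale $\widetilde d(t)$ is equivalent to $U(t)/\kappa_\alpha$. The type of $G$ is immaterial, since $X$ is a monotone function of $V$.

If $\alpha=1$, then $E\exp(-sT_{\lfloor rU(t)\rfloor}/t)\to e^{-rs}$. So $\tau(t)/U(t)\to1$ in probability, and a.s.\ $N$ has no point at time $1$.

If $\alpha=0$, then $P(Y_{\tau(t)}>t)=U(t)\bar F(t)\to1$. So, with probability tending to one, $\tau(t)$ is the first index with $Y_i>t$, as in Darling \cite{Dar}. Now $\mu$ is carried by $y\in\{0,\infty\}$. Cutting a point measure at its first point with $y>1$, with or without that point, is therefore a.s.\ continuous at $N$.
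\end{proof}

The next two theorems are our main results. They make no assumption on the law of $(X,Y)$.

\begin{thm}\label{T:full}
The following are equivalent.
\begin{enumerate}
\item[(a)] Condition {\rm(C)} holds.
\item[(b)] Each of the sequences $(\wM_k)_{k\ge1}$ and $(\wM_k^\circ)_{k\ge1}$ converges jointly in distribution, with nondegenerate marginals on $\mathbb R$.
\item[(c)] $\wM_1$ converges, and so does at least one of $\wM_2,\wM_3,\dots,\wM_1^\circ,\wM_2^\circ,\dots$
\end{enumerate}
In this case the limits in {\rm(b)} are the ranked $x_i$ of the limiting point processes in \eqref{e:direct}.
\end{thm}

\begin{thm}\label{T:comp}
Suppose that $\wM_j^\circ$ and $\wM_k^\circ$ converge for some $1\le j<k$. Then {\rm(C1)} holds, $X\in\mathrm{MDA}(G)$ for some $G$, and the whole sequence $(\wM_l^\circ)_{l\ge1}$ converges jointly. Moreover {\rm(C)} holds, except possibly when $\alpha=0$ and $G$ is of Weibull type.

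If {\rm(C1)} holds with $\alpha=0$, then $(\wM_l^\circ)_{l\ge1}$ converges if and only if
\begin{equation}\label{e:m}
m_t(x):=P(\wX_{t,1}>x,\,Y_1\le t)/\bar F(t)\to m(x)
\end{equation}
at the continuity points of a function $m$ for which $1/(1+m)$ is a nondegenerate distribution function. The limit consists of the ranked points of a Cox process with $W_0\,m(x)$ points above $x$ in conditional mean.
\end{thm}

\begin{remark}
Condition (c) and the hypothesis of Theorem~\ref{T:comp} concern only two one-dimensional laws. The exception in Theorem~\ref{T:comp} does occur, see Example~\ref{E:float}. We do not know whether two statistics $\wM_j,\wM_k$ of the full sample suffice when $2\le j<k$.
\end{remark}

Both proofs begin with what one statistic reveals. Until the end of the proof of Lemma~\ref{L:finish}, let $M$ be either $M_j^\circ$ or $M_1$ (in which case $j=1$), and assume that $\gamma_t^{-1}(M(t))$ converges, with limit $H$. Put
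\[
\Lambda_t(x)=U(t)P(\wX_{t,1}>x).
\]
Let $\cL$ be the set of right-continuous $[0,\infty]$-valued functions which are limits, at their continuity points, of $\Lambda_{t_n}$ for some $t_n\toi$. Affine maps are always increasing. We use the convergence of types theorem and the classification of max-stable laws, see \cite[Chapter 0]{Res}.

\begin{lemma}\label{L:types}
\begin{enumerate}
\item[(i)] Let $t_n\toi$ and $U(t_n')/U(t_n)\to\lambda\in(0,\infty)$. Then $\gamma_{t_n}^{-1}\gamma_{t_n'}$ converges along a subsequence to an affine map $\sigma$. If $\Lambda_{t_n}\to\Lambda$, then $\Lambda_{t_n'}\to\lambda\Lambda\circ\sigma$ along that subsequence.
\item[(ii)] Every $\Lambda\in\cL$ satisfies $1-H\le\Lambda\le j/H$, and takes arbitrarily small and arbitrarily large values in $(0,\infty)$.
\item[(iii)] Let $\zeta\in\{0,\infty\}$. Suppose that $\Lambda_n'(x_n)\sim\Lambda_n(x_n)$ whenever $\Lambda_n,\Lambda_n'\in\cL$ and $\Lambda_n(x_n)\to\zeta$ through $(0,\infty)$. Then $X\in\mathrm{MDA}(G)$ for some $G$, and $e^{-\Lambda}$ has the type of $G$ for all $\Lambda\in\cL$. The set $\cL$ has one element, unless $\zeta=0$ and $G$ is of Fr\'echet type, or $\zeta=\infty$ and $G$ is of Weibull type. In these two cases its elements are translates of each other.
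\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let first $\lambda=1$. Apply Lemma~\ref{L:basic}(i) and (ii) with $p=u/U(t_n)$, and let $u\toi$. This gives $P(M(t_n)\ne M(t_n'))\to0$. By convergence of types, $\gamma_{t_n}^{-1}\gamma_{t_n'}$ tends to the identity. Hence there is $\delta>0$ such that $\gamma_t^{-1}\gamma_{t'}$ stays in a compact set of affine maps when $t,t'$ are large and $|\log U(t')-\log U(t)|\le\delta$. For general $\lambda$, we can link $t_n$ to $t_n'$ by a bounded number of such steps. The last assertion follows from the definition of $\Lambda_t$.

(ii) The bounds come from Lemma~\ref{L:basic}(i). Choose $x_0$ with $0<H(x_0)<1$. By (i), for every $\lambda>0$ the function $\lambda\Lambda$ takes a value in $[1-H(x_0),\,j/H(x_0)]$.

(iii) By (ii), each $e^{-\Lambda}$ is a nondegenerate distribution function. Take $\Lambda,\Lambda'\in\cL$ and $\lambda_n\to\zeta$. By (i), $\lambda_n\Lambda\circ\sigma_n$ and $\lambda_n\Lambda'\circ\sigma_n'$ belong to $\cL$ for some affine maps $\sigma_n,\sigma_n'$. The assumption, with $x_n=\sigma_n^{-1}x$, gives $\Lambda'(\sigma_n'\sigma_n^{-1}x)\to\Lambda(x)$ whenever $0<\Lambda(x)<\infty$. By (ii) and monotonicity this extends to all $x$. So $e^{-\Lambda}$ and $e^{-\Lambda'}$ have the same type. By (i), all powers of $G=e^{-\Lambda}$ have this type too, so $G$ is max-stable. Every subsequential limit of $F_X^{U(t)}\circ\gamma_t$ has the type of $G$. Normalizing instead by two quantiles of $F_X^{U(t)}$ gives full convergence, so $X\in\mathrm{MDA}(G)$.

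Finally, $\Lambda'(x)\sim\Lambda(x)$ as $\Lambda(x)\to\zeta$. The last claims are read off from the forms $Ce^{-\beta x}$, $C(x-z)_+^{-\beta}$ and $C(z-x)_+^\beta$.
\end{proof}

We next connect the limit laws with the models. Given a model along $(t_n)$, pass to a subsequence with $\Lambda_{t_n}\to\Lambda$. Every $\Lambda\in\cL$ arises in this way. For regular $c$, Lemma~\ref{L:types}(i) with $t_n'=ct_n$ provides $\Lambda_c=A(c)\Lambda\circ\sigma_c\in\cL$, where $\Lambda_1=\Lambda$ if $1$ is regular. By \eqref{e:Q} and right-continuity,
\begin{equation}\label{e:link}
H_k(x)=Q_k\big(\Lambda_c(x)/A(c),c\big),\qquad H_k^\circ(x)=Q_k^\circ\big(\Lambda_c(x)/A(c),c\big),\qquad x\in\mathbb R,
\end{equation}
each identity being valid whenever the corresponding statistic converges.

\begin{lemma}\label{L:finish}
Assume {\rm(C1)}. If $\alpha=1$, or if $\cL$ has one element, then {\rm(C)} holds.
\end{lemma}

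\begin{proof}
If $\alpha=1$, then by \eqref{e:link}, $H(x)$ is the probability that a Poisson variable with mean $\Lambda(x)$ is less than $j$. This determines $\Lambda$. So in both cases $\cL=\{\Lambda\}$. By Lemma~\ref{L:types}(i) and (ii), $e^{-\Lambda}$ is max-stable, which is (C2).

Now \eqref{e:link} shows that the function $Q_1$ or $Q_j^\circ$ belonging to $M$ equals $H(\Lambda^{-1}(uc^\alpha))$ in every model. All models have the same $\Phi$. By \eqref{e:TQ} they have the same $L$, and by \eqref{e:L} the same $\rho$. Since $\rho$ does not charge $y=1$, the limit in (C3) exists and equals $\rho([0,\Lambda(x)]\times(1,\infty])$.
\end{proof}

\subsection{The full sample}

\begin{proof}[Proof of Theorem~\ref{T:full}]
Assume (a). The limits in \eqref{e:direct} have finitely many points with $x_i>x$ for each $x>x_G$, and infinitely many with $x_i>x_G$. They charge no fixed level in $(x_G,\infty]$. Since $\tau(t)/U(t)$ is tight, (b) follows. Clearly (b) implies (c).

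Assume (c) and take $M=M_1$. By Lemma~\ref{L:basic}(i),
\[
\frac{\Lambda}{1+\Lambda}\le1-H_1\le\Lambda\qquad\text{for all }\Lambda\in\cL .
\]
So Lemma~\ref{L:types}(iii) applies with $\zeta=0$. Either $\cL$ has one element, or it consists of functions $C(x-z)_+^{-\beta}$ with fixed $C$ and $\beta$.

Let $D=(H_k-H_1)/(k-1)$ if the second convergent statistic is $\wM_k$, and $D=H_k^\circ/k$ if it is $\wM_k^\circ$. By \eqref{e:link} and Lemma~\ref{L:tail}, in every model and for every regular $c$,
\begin{equation}\label{e:D}
A(c)\bn(c)=\lim_{\Lambda_c(x)\uparrow\infty}\Lambda_c(x)D(x).
\end{equation}
The right side depends only on the element $\Lambda_c$ of $\cL$, and it is positive for at most one element. Indeed, in the Fr\'echet case $D$ vanishes on $(-\infty,z]$, so a positive limit forces $z=\inf\{x:D(x)>0\}$. Lemma~\ref{L:first} now gives (C1).

If $\alpha<1$, then \eqref{e:D} with $c=1$ equals $\kappa_\alpha>0$ for every $\Lambda\in\cL$. So $\cL$ has one element. In all cases Lemma~\ref{L:finish} gives (C).
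\end{proof}

\subsection{The completed sample}

\begin{proof}[Proof of Theorem~\ref{T:comp}]
Take $M=M_j^\circ$, and let $\ell\ge-\infty$ be the left endpoint of $H_j^\circ$. If $U(t)\bar F(t)\to0$, then (C1) holds with $\alpha=1$, and Lemma~\ref{L:finish} gives (C). In Steps 1--3 we assume that $U(t)\bar F(t)\not\to0$.

\emph{Step 1: every model has $d=0$ and $\bn>0$.} Some model has $\bn(c)>0$ at a regular $c$. For any such model and $c$, we have $Q_j^\circ(u,c)>0$ for all finite $u$. So in \eqref{e:link}, $x\downarrow\ell$ corresponds to $\Lambda_c(x)\uparrow\infty$. Lemma~\ref{L:tail} gives
\[
H_k^\circ(x)/H_j^\circ(x)\to k/j\quad\text{as }x\downarrow\ell .
\]
In a drift model this is a ratio of Poisson probabilities which tends to infinity. Hence there is no drift model.

If some model had $d>0$, then $\Phi(\lambda s)/\Phi(\lambda)\to s$ as $\lambda\toi$. If $\bn$ vanished somewhere, the same would hold as $\lambda\to0$. In either case a diagonal argument gives $t_n'\toi$ with $\phi(s/t_n')/\phi(1/t_n')\to s$, and so a drift model. This proves the claim.

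\emph{Step 2: regular variation.} Fix a model and put
\[
\Delta_u(c)=\frac2{k-j}\Big(\frac{Q_k^\circ(u,c)}k-\frac{Q_j^\circ(u,c)}j\Big),\qquad
\iota=1+\frac{2j^2}{k-j}\liminf_{x\downarrow\ell}\frac{H_k^\circ(x)/k-H_j^\circ(x)/j}{H_j^\circ(x)^2}.
\]
The extended real number $\iota$ does not depend on the model. In this step $u\toi$ through the range of $\Lambda$, which is also the range of $\Lambda_c/A(c)$. By \eqref{e:link} and Lemma~\ref{L:tail},
\begin{equation}\label{e:iota}
\liminf u^2\Delta_u(c)=(\iota-1)\bn(c)^2\quad\text{for every regular }c .
\end{equation}

Let $Z_1,Z_2,\dots$ be iid in $[0,\infty]$ with $P(Z_1>c)=Q_1^\circ(u,c)$, and let $S_n$ be their partial sums. By \eqref{e:TQ}, $Q_n^\circ(u,c)=P(S_n>c)$. By Lemma~\ref{L:tail}, $uP(Z_1\in\cdot)\to\nu$ vaguely on $(0,\infty]$. Break ties by independent uniform marks, and let $B_n$ be the event that $Z_1$ is the largest of $Z_1,\dots,Z_n$. By symmetry $Q_n^\circ(u,c)/n=P(B_n,S_n>c)$. Therefore
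\begin{equation}\label{e:split}
\tfrac{k-j}2\,\Delta_u(c)=P(B_k,\ S_j\le c<S_k)-P(B_j\setminus B_k,\ S_j>c).
\end{equation}

For $\eps\in(0,c)$, let $O_\eps=\{(y,y'):y\vee y'<c-\eps,\ y+y'>c\}$. Both coordinates exceed $\eps$ on this open set. The first event in \eqref{e:split} contains $k-j$ disjoint events, one for each $l\in\{j+1,\dots,k\}$: namely, $(Z_1,Z_l)\in O_\eps$, $Z_1$ is ranked above $Z_l$, and all other $Z_i$, $i\le k$, are at most $\eps/k$. So its probability is at least
\[
u^{-2}\big(\tfrac{k-j}2(\nu\otimes\nu)(O_\eps)+o(1)\big).
\]
On the second event in \eqref{e:split}, some $Z_l$ with $j<l\le k$ is ranked above $Z_1$. Moreover, either $Z_1>c-\eps$, or three of the variables exceed $\eps/j$. So its probability is at most
\[
\tfrac{k-j}2P(Z_1>c-\eps)^2+O(u^{-3}).
\]
Letting $\eps\to0$ and using \eqref{e:iota}, we obtain
\begin{equation}\label{e:Jle}
J(c)\le\iota\,\bn(c)^2\quad\text{for every regular }c .
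\end{equation}

For the reverse inequality, \eqref{e:L} and \eqref{e:TQ} give $u^2\cT[\Delta_u](s)\to-\Phi(s)^2$. Since $d=0$, this says that for $\chi(c)=1-e^{-sc}$,
\[
u^2\int\Delta_u\,d\chi\to\iint\big(\chi(y+y')-\chi(y)-\chi(y')\big)\nu(dy)\nu(dy').
\]
By linearity the same holds for $\chi(c)=(1-e^{-c})^3$. For this $\chi$ we have $\int\bn^2d\chi<\infty$. The integrand on the right equals $\chi(y+y')-\chi(y\vee y')-\chi(y\wedge y')$, so the finite limit is $\int(J-\bn^2)\,d\chi$. By \eqref{e:split} and Markov's inequality,
\[
u^2\Delta_u(c)\ge-2u^2P(Z_1>c/j)^2\ge-2\Phi(1)^2(1-e^{-c/j})^{-2},
\]
and the last function is $d\chi$-integrable. Fatou's lemma and \eqref{e:iota} give $\iota\int\bn^2d\chi\le\int J\,d\chi<\infty$. Together with \eqref{e:Jle}, this shows that $0\le\iota<\infty$ and $J=\iota\bn^2$ a.e. By Lemma~\ref{L:second}, (C1) holds with $\alpha<1$.

\emph{Step 3: the observations.} All models now have the same $\Phi$, and every $c$ is regular. By Lemma~\ref{L:tail}, $uQ_j^\circ(u,1)\to j\kappa_\alpha>0$ uniformly over the models. Let $\Lambda_n,\Lambda_n'\in\cL$ and $\Lambda_n(x_n)\toi$ through finite values. By \eqref{e:link}, $H_j^\circ(x_n)\sim j\kappa_\alpha/\Lambda_n(x_n)$. Since this is positive and tends to zero, $\Lambda_n'(x_n)$ is finite and, by the uniformity and monotonicity in $u$, tends to infinity. So $\Lambda_n'(x_n)\sim\Lambda_n(x_n)$. Lemma~\ref{L:types}(iii) applies with $\zeta=\infty$, and $X\in\mathrm{MDA}(G)$. If $G$ is not of Weibull type, Lemma~\ref{L:finish} gives (C).

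Let $G$ be of Weibull type and $\alpha>0$. Then $\cL=\{C(z-x)_+^\beta:z\in\mathcal Z\}$, and $\mathcal Z$ is bounded by Lemma~\ref{L:types}(ii). Take $z\in\mathcal Z$ and a corresponding model. Let $y(u)$ be the left endpoint of the law of $Z_1$. As $Q_n^\circ(u,\cdot)$ is continuous on $(0,\infty)$, we have $Q_n^\circ(u,c)<1$ if and only if $ny(u)<c$. With $c=k/j$, it follows that
\[
u_*:=\inf\{u:Q_j^\circ(u,1)<1\}=\inf\{u:Q_k^\circ(u,c)<1\}.
\]
Let $e_j$ and $e_k$ be the right endpoints of $H_j^\circ$ and $H_k^\circ$, and let $z'\in\mathcal Z$ be the parameter of $\Lambda_c$. By \eqref{e:link},
\[
z-e_j=(u_*/C)^{1/\beta},\qquad z'-e_k=(c^\alpha u_*/C)^{1/\beta}.
\]
Hence $z=e_j+c^{-\alpha/\beta}(z'-e_k)$. So the bounded set $\mathcal Z$ is contained in its image under a strict contraction, and it has one element. Again (C) holds. Whenever (C) holds, Theorem~\ref{T:full} gives the joint convergence.

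\emph{Step 4: the case $\alpha=0$.} With probability tending to one, the completed sample consists of the observations preceding the first $Y_i>t$. These form an iid sample of independent geometric size. After normalization, this is a Cox process with conditional mean function $W_0m_t$. In particular,
\[
P(\wM_l^\circ>x)=\Big(\frac{m_t(x)}{1+m_t(x)}\Big)^l+o(1).
\]
So the convergence of one $\wM_l^\circ$ is equivalent to \eqref{e:m}, and \eqref{e:m} implies joint convergence to the stated limit.
\end{proof}

\begin{example}\label{E:float}
Let $\xi$ be uniform on $(0,1)$ and $Y=e^{1/\xi}$, so that $\bar F(t)=1/\log t$ for $t\ge e$. Put $B(w)=\frac14\int_0^w(2+\sin\log v)\,dv$. Given $\xi$, let $X=-B(\xi)$ with probability $B'(\xi)$, and $X=-1$ otherwise. For $0<u<B(1)$,
\[
P(X>-u)=u,\qquad P(X>-u,\,Y\le t)=\big(u-B(\bar F(t))\big)_+ .
\]
With $a(t)=\bar F(t)$ and $b(t)=-B(\bar F(t))$, condition \eqref{e:m} holds with $m(x)=(-x)_+$. However, $\Lambda_t(0)\sim B(\bar F(t))/\bar F(t)$ oscillates, so (C2) fails.
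\end{example}

\subsection{The maximum alone}

If (C1) and (C2) are known in advance, as in \cite{BS}, then Lemma~\ref{L:finish} shows that (C3) is equivalent to the convergence of $\wM_1$, or of any single $\wM_j^\circ$. Without such knowledge the maximum is not enough.

\begin{thm}\label{T:ex}
There is a pair $(X,Y)$ with $P(X>x)=1/x$, $x\ge1$, whose renewal function is not regularly varying, and a function $a(t)$ such that
\[
P(M_1(t)\le xa(t))\to1-(1+x^2)^{-1/2},\qquad x>0 .
\]
There is another such pair, and a function $a(t)$, for which
\[
P(M_1^\circ(t)\le xa(t))\to x(1+x^2)^{-1/2},\qquad x>0 .
\]
\end{thm}

\begin{proof}
For small $\eps>0$, let $v(y)=(1-\eps y/(1+y))^{1/2}$. It decreases from $1$ to $q=\sqrt{1-\eps}$. Take $\omega\equiv1$ for the first pair and $\omega=v$ for the second, and define
\[
L(u,s)=\frac{\cT[\omega](s)}{\cT[\omega\,(u^2+v^2)^{-1/2}](s)},\qquad u\ge0 .
\]
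We shall realize $L$ as a limit of the kind \eqref{e:L}.

\emph{Step 1: positivity.} Put $w(y)=(1+y)^{-2}$, so that $w*w\le8w$. The signed measures $c\delta_0+h(y)dy$ on $[0,\infty)$, with $h$ continuous and finite norm $|c|+8\sup|h|/w$, form a Banach algebra under convolution. For a smooth function $h$, write $[h]=h(0)\delta_0+h'(y)dy$. The Laplace transform of $[h]$ is $\cT[h]$. Let
\[
\psi(u)=\frac u{\sqrt{1+u^2}},\qquad \eps_u=\frac{\eps}{1+u^2},\qquad \eta(y)=\Big(1-\frac{\eps_uy}{1+y}\Big)^{-1/2}.
\]
Differentiation gives
\[
\partial_uL=\psi(u)\,\frac{\cT[\omega\eta^3]}{\cT[\omega]}\Big(\frac{\cT[\omega\eta]}{\cT[\omega]}\Big)^{-2}.
\]
In norm, uniformly in $u$, we have $[\omega]=\delta_0+O(\eps)$ and $[\omega\eta^i]-[\omega]=\frac i2\eps_uw+O(\eps\eps_u)$ for $i=1,3$. By Neumann series, $\partial_uL$ is the Laplace transform of $\psi(u)\big(\delta_0+\frac12\eps_uw+O(\eps\eps_u)\big)$. So we can fix $\eps$ so small that
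\[
\partial_uL(u,s)=\psi(u)+\int_0^\infty e^{-sy}f(u,y)\,dy,\qquad 0\le f(u,y)\le\eps_uw(y),
\]
with $f$ continuous. Letting $s\to0$ gives $\int f(u,y)\,dy=\psi(u/q)-\psi(u)$. Also $\sqrt{u^2+q^2}\le L\le\sqrt{u^2+1}$, so $L-u\to0$ as $u\toi$. Therefore
\begin{equation}\label{e:Lrep}
L(u,s)=u+\int_u^\infty\Big(1-\psi(z/q)+\int_0^\infty(1-e^{-sy})f(z,y)\,dy\Big)dz .
\end{equation}

\emph{Step 2: the pair.} Let $t_n=2^{n^2}$, let $V$ be uniform and $X=1/V$. Given $V=p$, let $Y$ have the law
\[
\psi(p)\,\delta_0+\sum_{i\ge0}t_i^{-1}f(pq^{-i},y/t_i)\,dy .
\]
The masses telescope to one. We have
\[
q^{-n}\phi(uq^n,s/t_n)=u+\sum_{i\ge0}q^{i-n}\int_{uq^{n-i}}^{q^{-i}}\int_0^\infty\big(1-e^{-syt_i/t_n}\big)f(z,y)\,dy\,dz .
\]
Since $\iint\sqrt y\,f<\infty$, the terms with $i<n$ contribute $O\big(\sum_{i<n}q^{i-n}\sqrt{t_i/t_n}\big)\to0$. The term $i=n$ tends to the double integral in \eqref{e:Lrep}. The term $i=n+l$, $l\ge1$, is $O(q^l)$ and tends to $\int_u^\infty(\psi(zq^{-l-1})-\psi(zq^{-l}))\,dz$. These limits add up to $\int_u^\infty(1-\psi(z/q))\,dz$. Hence
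\[
q^{-n}\phi(uq^n,s/t_n)\to L(u,s),\qquad u\ge0,\ s>0 .
\]
The function $L(0,\cdot)$ runs from $q$ to $1$, so it is not a multiple of a power. Thus neither $\phi$ nor $U$ is regularly varying.

\emph{Step 3: the maximum.} By Lemma~\ref{L:basic}(iii) and the continuity theorem, for the first and the second pair respectively,
\[
P\big(K(uq^n,ct_n)\ge1\big)\to\frac u{\sqrt{u^2+v(c)^2}},\qquad P\big(K^\circ(uq^n,ct_n)=0\big)\to\frac{v(c)}{\sqrt{u^2+v(c)^2}} .
\]
By monotonicity, the convergence is locally uniform in $u,c>0$. Define $a(t)=q^{-n}/v(t/t_n)$ for $\sqrt{t_{n-1}t_n}\le t<\sqrt{t_nt_{n+1}}$. Taking $u=v(c)/x$ gives the claimed limits along sequences with $t/t_n\to c\in(0,\infty)$.

It remains to treat sequences with $t/t_n\toi$ and $t/t_{n+1}\to0$. Along them $a(t)\sim q^{-n-1}$. Bound the maximum at time $t$ by the maxima at times $Ct_n$ and $t_{n+1}/C$. As $C\toi$ we have $v(C)\to q$ and $v(1/C)\to1$, so both bounds give the claimed limit.
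\end{proof}

By Theorems~\ref{T:full} and \ref{T:comp}, no other order statistic of the same sample converges under these normalizations. The examples rely on dependence within the pair, as the next result shows. It covers independent $X$ and $Y$, and all $Y$ with finite mean.

\begin{cor}\label{C:ind}
Let $Y=Y'+Y''$, where $Y',Y''\ge0$, $EY'<\infty$, and $Y''$ is independent of $X$. Then $P(M_1(t)\ne M_1^\circ(t))\to0$. Moreover, $\wM_1$ converges if and only if {\rm(C1)} and {\rm(C2)} hold, and then $H_1(x)=E\,G(x)^{W_\alpha}$.
\end{cor}

\begin{proof}
We may take $V$ independent of $Y''$. Set $U=0$ on $(-\infty,0)$. For $p=u/U(t)$, subadditivity gives
\[
P(V_{\tau(t)}<p)=E[U(t)-U(t-Y);V<p]\le E[U(Y');V<p]+u\,\frac{EU(Y''\wedge t)}{U(t)}\to0 .
\]
With Lemma~\ref{L:basic}(i), this proves the first claim. So if $\wM_1$ converges, then $\wM_1^\circ$ does too, and Theorem~\ref{T:full} gives (C).

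Conversely, $U(t)P(V<p,Y>t)\le P(V_{\tau(t)}<p)\to0$. So (C1) and (C2) imply (C3) with limit zero. Then $W_\alpha$ is independent of the points of $N$ with $x_i>x_G$, which gives the formula.
\end{proof}

\section{Sojourn times of continuous time random walks}\label{S:ctrw}

Let $(S_n)$ be a recurrent random walk on $\mathbb Z$ or $\mathbb Z^2$, with $S_0=0$ and nonzero steps. Let the walk wait at its successive positions for iid positive times $E_1,E_2,\dots$, which have finite mean and are independent of the steps. Denote by $M^*(t)$ the longest sojourn at the origin up to time $t$, counting an unfinished one. Put
\[
g(t)=\sum_{0\le n\le t}P(S_n=0).
\]

\begin{thm}
There are norming functions under which $M^*(t)$ converges if and only if $E_1\in\mathrm{MDA}(G)$ for some $G$ and $g$ is regularly varying. If $\alpha$ is the index of $g$, the limit law has the type of $E\,G(x)^{W_\alpha}$.
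\end{thm}

\begin{proof}
Let $X_i$ be the $i$-th sojourn time at the origin, and let $Y_i$ be the sum of $X_i$ and the duration of the following excursion. These two summands are independent and $EX_1<\infty$, so Corollary~\ref{C:ind} applies. Also $M_1^\circ(t)\le M^*(t)\le M_1(t)$. Hence $M^*(t)$ converges if and only if (C1) and (C2) hold. Finally,
\[
\cT[U](s)=\sum_{n\ge0}P(S_n=0)\big(Ee^{-sE_1}\big)^n,\qquad 1-Ee^{-sE_1}\sim sEE_1\quad(s\to0).
\]
By Karamata's Tauberian theorem, $U$ is regularly varying if and only if $g$ is, and then $U(t)\sim g(t/EE_1)$.
\end{proof}

For the simple random walk on $\mathbb Z$ we have $\alpha=1/2$. This gives the limit found in \cite[Section 4]{BS} and shows that the assumption made there on $E_1$ is necessary. For the simple random walk on $\mathbb Z^2$ we have $g(t)\sim\pi^{-1}\log t$, so $\alpha=0$ and the limit law is $1/(1-\log G)$. With standard exponential waiting times, for instance,
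\[
P\big(M^*(t)-\log(\pi^{-1}\log t)\le x\big)\to\frac1{1+e^{-x}},\qquad x\in\mathbb R .
\]

\end{document}
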